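\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\forces}{\Vdash}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\degrees}{\mathcal{D}}
\newcommand{\natmodel}{\mathsf{ZF + AD^+ + V = L(\mathscr{P}(\reals))}}

\begin{document}

\title{Ordinal Definable Equivalence Classes without Ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\natmodel$. Chan proved that a $\analytic$ equivalence relation with a code in $\HOD$ is pinned in $\HOD$ exactly when each of its ordinal definable classes has an ordinal definable member. A short proof is given here. It replaces the ultraproduct in the original argument by a comparison of $\HOD$ with $\HOD_X$ for a single Turing degree $X$.
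\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The problem considered here is whether a definition of an equivalence class must yield a definition of one of its members.

Let $E$ be a $\analytic$ equivalence relation on $\reals$. A forcing name for a real is $E$-pinned if mutually generic filters always give it $E$-related values. The relation $E$ is pinned if every such name is forced to be related to a ground model real. For example, $E_0$, $E_1$, and $E_2$ are pinned, while equality of range on ${}^\omega\reals$ is not (see \cite{Kanovei} and \cite{Larson-Zapletal}).

Without determinacy, pinnedness does not provide definable members: \cite{Kanovei-Lyubetsky} produced a generic extension of $L$ in which some $\OD$ class of $E_0$ is disjoint from $\OD$. Under determinacy, Woodin's proof of countable section uniformization (see \cite{KLZ}) provides definable members of countable classes. Zapletal asked whether pinnedness is the dividing line in general. Chan \cite{Chan} showed that it is, in the natural models of $\mathsf{AD^+}$. Section \ref{classes} will give a new proof of his theorem:

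\medskip
\noindent\textbf{Corollary \ref{main}} (Chan) \textit{Assume $\natmodel$. For every set of ordinals $T$ and every $\analytic$ equivalence relation $E$ coded in $\HOD_T$, the following are equivalent: (1) Some $\OD_T$ class of $E$ contains no $\OD_T$ real. (2) $E$ is unpinned in $\HOD_T$.}
\medskip

The difficult implication is from (1) to (2). Both proofs begin with Woodin's theorem that an $\OD_T$ set of reals has an $\infty$-Borel code in $\HOD_T$. After this step, only $\mathsf{AD}$ is needed and the parameter may be arbitrary:

\medskip
\noindent\textbf{Theorem \ref{forward}} \textit{$(\mathsf{ZF + AD})$ Let $T$ be any set and $E$ be a $\analytic$ equivalence relation coded in $\HOD_T$. If some $E$-class has an $\infty$-Borel code in $\HOD_T$ and contains no $\OD_T$ real, then $E$ is unpinned in $\HOD_T$.}
\medskip

The argument of \cite{Chan}, which appears to be the only one in the literature, uses a second theorem of Woodin to write $\HOD_T = L[\mathbb{X}]$ for a set of ordinals $\mathbb{X}$. It finds a name for a member of the given class $A$ in each model $\HOD_{\mathbb{X}}^{L[\mathbb{X},X]}$, where $X$ ranges over a Turing cone. It then forms an ultraproduct of these models, proves wellfoundedness and \L{}o\'s's theorem for it, and places it inside $\HOD_T$. The ultraproduct moves the code of $A$, so two further claims are needed to control the set defined by the new code in generic extensions.

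None of these steps will be used. The point is that (2) asks only for some witness to unpinnedness, which need not have anything to do with $A$, and that a witness can always be shrunk to the size of the continuum. The continuum of $\HOD_T$ is a countable ordinal $\kappa$, and a sufficiently large Turing degree $X$, used as one parameter, defines no new subsets of $\kappa$. On the other hand, $X$ does define a nonempty countable subset of $A$. Vop\v{e}nka forcing on this countable set shows that $E$ is unpinned in $\HOD_{T,X}$. A small witness to this already belongs to $\HOD_T$.

The tools are not new. Facts \ref{values} and \ref{small witness} are standard, and they are the two halves of Chan's proof that (2) implies (1). That implication is proved here in his way (Theorem \ref{converse}). Fact \ref{vopenka} is Vop\v{e}nka's argument, combined with an $\infty$-Borel code as in \cite{Hjorth} Theorem 2.4 and \cite{Chan-Jackson} Section 2, and restricted to a countable set. Fact \ref{cone} is the familiar stabilization on a cone that also occurs in Woodin's uniformization proof. What is new is the use of small witnesses and of $\HOD_{T,X}$, computed in $V$, to prove that (1) implies (2).

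Section \ref{uniformization} will recover the uniformization theorem of \cite{Chan}. The results of that paper on the J\'onsson property are independent of these and are not discussed.

\section{Definable Classes and Pinned Names}\label{classes}

$\reals$ denotes ${}^\omega\omega$. For any set $Z$, $\OD_Z$ is the class of sets definable from ordinals and the single parameter $Z$. The members of $Z$ are not allowed as parameters. $\OD_Z$ has a canonical wellordering, defined uniformly from $Z$, and its hereditary part $\HOD_Z$ is an inner model of $\mathsf{ZFC}$. A real or a set of ordinals is $\OD_Z$ if and only if it belongs to $\HOD_Z$. The subscript $T,X$ abbreviates the pair $(T,X)$.

A $\analytic$ equivalence relation $E$ always comes with a tree on $\omega \times \omega \times \omega$ projecting to it, which is used to interpret $E$ in other models. $E$ is coded in $M$ if this tree belongs to $M$. Mostowski absoluteness says that $x \ E \ y$ is absolute to transitive models of $\mathsf{ZFC}^-$ ($\mathsf{ZFC}$ without power set, with collection) that contain $x$, $y$, and the tree. All forcings have a largest condition $1$.

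\begin{definition}\label{pinned}
Let $\tau$ be a $\bbP$-name. Write $\tau_\mathrm{left}$ and $\tau_\mathrm{right}$ for its two copies as $\bbP \times \bbP$-names. Call $\tau$ $E$-pinned if $1 \forces_\bbP \tau \in \reals$ and $1 \forces_{\bbP \times \bbP} \tau_\mathrm{left} \ E \ \tau_\mathrm{right}$. Call it trivial if $1 \forces_\bbP \tau \ E \ \check x$ for some real $x$. $E$ is unpinned if some forcing has a nontrivial $E$-pinned name, and pinned otherwise.
\end{definition}

\begin{definition}\label{code}
A pair $(S,\varphi)$, consisting of a set of ordinals and a formula, is an $\infty$-Borel code for the set $\{x \in \reals : L[S,x] \models \varphi(S,x)\}$. Codes for subsets of $\reals \times \reals$ are defined in the same way.
\end{definition}

The theory $\mathsf{AD^+}$ includes $\mathsf{AD}$ and the assertion that all sets of reals have $\infty$-Borel codes. The next two facts are the only results about determinacy that will be quoted.

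\begin{fact}\label{woodin}
(Woodin; \cite{Caicedo-Ketchersid} Theorem 3.4) Under $\natmodel$, if $T$ is a set of ordinals, then each $\OD_T$ set of reals has an $\infty$-Borel code in $\HOD_T$.
\end{fact}

\begin{fact}\label{AD}
$(\mathsf{ZF + AD})$ (See \cite{Jech} Chapter 33.)

\noindent (i) $\omega_1$ does not inject into $\reals$. Hence every wellorderable family of subsets of a countable set is countable.

\noindent (ii) (Martin) The Turing cones generate a countably complete ultrafilter on the set $\degrees$ of Turing degrees.
\end{fact}

Assume $\mathsf{AD}$, and let $M$ be an inner model of $\mathsf{ZFC}$. By (i), $|\reals|^M$ is a countable ordinal. If a forcing $\bbP \in M$ is countable in $V$, then by (i) again, $M$ has only countably many subsets of $\bbP$. So every condition lies in an $M$-generic filter belonging to $V$. Therefore $1$ forces a statement over $M$ if and only if the statement holds in $M[G]$ for all such filters $G$. For a $\bbP$-name $\tau \in M$, define the nonempty set
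$$\Val_M(\tau) = \{\tau[G] : G \in V \text{ is $\bbP$-generic over } M\}.$$

\begin{fact}\label{values}
$(\mathsf{ZF + AD})$ Let $M$ be an inner model of $\mathsf{ZFC}$ in which $E$ is coded. Let $\bbP \in M$ be countable in $V$, and let $\tau \in M$ be a $\bbP$-name. Then $\tau$ is a nontrivial $E$-pinned name in $M$ if and only if $\Val_M(\tau)$ is contained in an $E$-class which is disjoint from $M$.
\end{fact}

\begin{proof}
If $\Val_M(\tau)$ is contained in one class, then $\tau$ is $E$-pinned in $M$, by Mostowski absoluteness and the preceding remarks applied to $\bbP$ and $\bbP \times \bbP$. Conversely, suppose $\tau$ is $E$-pinned in $M$, and let $G, H \in V$ be generic over $M$. The models $M[G]$ and $M[H]$ each have countably many subsets of $\bbP$, so some $J \in V$ is generic over both. Then $G \times J$ and $H \times J$ are generic over $M$, which gives $\tau[G] \ E \ \tau[J]$ and $\tau[H] \ E \ \tau[J]$. Thus $\Val_M(\tau)$ is contained in one class.

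Finally, if $\Val_M(\tau)$ is contained in the class $A$ and $x \in \reals^M$, then $1$ forces $\tau \ E \ \check x$ over $M$ if and only if $x \in A$. So $\tau$ is trivial in $M$ if and only if $A$ meets $M$.
\end{proof}

\begin{fact}\label{small witness}
$(\mathsf{ZFC})$ If $E$ is unpinned, then there is a nontrivial $E$-pinned $\bbP$-name $\tau$ such that the conditions of $\bbP$ are ordinals below $2^{\aleph_0}$ and $\tau \subseteq \{\check a : a \in \omega \times \omega\} \times \bbP$.
\end{fact}

\begin{proof}
Let $W$ be a transitive model of $\mathsf{ZFC}^-$ containing every real. A filter $G$ on a forcing in $W$ which is generic over $V$ is also generic over $W$, and $W[G]$ and $V[G]$ agree about $E$. So if a condition forces over $W$ one of the statements $\tau \in \reals$, $\tau_\mathrm{left} \ E \ \tau_\mathrm{right}$, $\tau \ E \ \check x$, or the negation of one, then it forces the same over $V$. The conditions deciding any given statement over $W$ are dense. Hence $W$ and $V$ agree about which names in $W$ are nontrivial and $E$-pinned.

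Let $\sigma$ be a nontrivial $E$-pinned $\bbQ$-name, and take a regular $\theta > 2^{\aleph_0}$ with $\bbQ, \sigma \in H_\theta$. Collapse an elementary submodel of $H_\theta$ of size $2^{\aleph_0}$ which includes $\reals \cup \{\bbQ,\sigma\}$. This gives a transitive model $W$, and the collapse fixes all reals and the tree for $E$. Let $\bbP$ and $\tau$ be the images of $\bbQ$ and $\sigma$. By the first paragraph, $\sigma$ is nontrivial and $E$-pinned in $H_\theta$. So $\tau$ has these properties in $W$, and hence in $V$. Since $|\bbP| \leq 2^{\aleph_0}$, the conditions can be renamed as ordinals below $2^{\aleph_0}$. Then replace $\tau$ by the equivalent name $\{(\check a, p) : a \in \omega \times \omega \wedge p \forces \check a \in \tau\}$.
\end{proof}

\begin{fact}\label{vopenka}
$(\mathsf{ZF + AD})$ Let $Z$ be any set. Suppose $A \subseteq \reals$ has an $\infty$-Borel code $(S,\varphi) \in \HOD_Z$, and $K \subseteq A$ is nonempty, countable, and $\OD_Z$. Then $\HOD_Z$ contains a forcing $\bbP$, countable in $V$, and a $\bbP$-name $\tau$ with $\Val_{\HOD_Z}(\tau) \subseteq A$.
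\end{fact}

\begin{proof}
List the nonempty $\OD_Z$ subsets of $K$ in their canonical order as $\langle B_\alpha : \alpha < \delta\rangle$. This sequence is $\OD_Z$, and $\delta$ is countable by Fact \ref{AD}(i). Let $\bbP$ be $\delta$ with the ordering $\alpha \leq_\bbP \beta \Leftrightarrow B_\alpha \subseteq B_\beta$, and let
$$\tau = \{(\check a, \alpha) : a = (n,m) \in \omega \times \omega \wedge (\forall y \in B_\alpha)(y(n) = m)\}.$$
Both $\bbP$ and $\tau$ belong to $\HOD_Z$.

For $x \in K$, consider the filter $G_x = \{\alpha : x \in B_\alpha\}$. If $D \in \HOD_Z$ is dense, then the $\OD_Z$ set $K \setminus \bigcup_{\alpha \in D} B_\alpha$ is empty, since otherwise it would give a condition with no extension in $D$. So $G_x$ is generic over $\HOD_Z$. Also $\tau[G_x] = x$, since each set $\{y \in K : y(n) = x(n)\}$ is one of the $B_\alpha$.

Let $\psi$ be the statement ``$\tau \in \reals$ and $L[\check S,\tau] \models \varphi(\check S,\tau)$''. By the absoluteness of relative constructibility, for any generic $G \in V$, $\psi$ holds in $\HOD_Z[G]$ if and only if $\tau[G] \in A$. In particular, $\psi$ holds in $\HOD_Z[G_x]$ for every $x \in K$. Each condition belongs to some $G_x$, so no condition forces $\neg\psi$. Thus $1$ forces $\psi$, which means that $\Val_{\HOD_Z}(\tau) \subseteq A$.
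\end{proof}

\begin{fact}\label{cone}
$(\mathsf{ZF + AD})$ Let $T$ be any set and $\kappa < \omega_1$. For a cone of $X \in \degrees$, the models $\HOD_T$ and $\HOD_{T,X}$ have the same subsets of $\kappa$.
\end{fact}

\begin{proof}
Always $\HOD_T \subseteq \HOD_{T,X}$. Let $F(X)$ be the $\OD_{T,X}$-least subset of $\kappa$ in $\HOD_{T,X} \setminus \HOD_T$, or $\emptyset$ if there is none. The function $F$ is $\OD_T$, so
$$b = \{\xi < \kappa : \xi \in F(X) \text{ for a cone of } X\}$$
belongs to $\HOD_T$. For each $\xi < \kappa$, Fact \ref{AD}(ii) gives that $\xi \in F(X) \Leftrightarrow \xi \in b$ holds on a cone. Since $\kappa$ is countable, $F(X) = b$ on a cone. There $F(X) \in \HOD_T$, so $\HOD_{T,X}$ has no new subset of $\kappa$.
\end{proof}

\begin{theorem}\label{forward}
$(\mathsf{ZF + AD})$ Let $T$ be any set and $E$ be a $\analytic$ equivalence relation coded in $\HOD_T$. If some $E$-class has an $\infty$-Borel code in $\HOD_T$ and contains no $\OD_T$ real, then $E$ is unpinned in $\HOD_T$.
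\end{theorem}

\begin{proof}
Let $A$ be such a class, let $M = \HOD_T$, and let $\kappa = |\reals|^M < \omega_1$. By Fact \ref{cone}, fix a degree $X$ which computes a member of $A$ and is such that $N = \HOD_{T,X}$ has the same subsets of $\kappa$ as $M$. Then $\reals^N = \reals^M$. Hence $A$ is disjoint from $N$, and $|\reals|^N \leq \kappa$.

The set $K$ of members of $A$ computable from $X$ is nonempty, countable, and $\OD_{T,X}$. By Fact \ref{vopenka}, $N$ has a name, for a forcing countable in $V$, all of whose values lie in $A$. By Fact \ref{values}, $E$ is unpinned in $N$.

Apply Fact \ref{small witness} inside $N$ to obtain $\bbP$ and $\tau$. These are coded by subsets of $\kappa \times \kappa$ and $\omega \times \omega \times \kappa$, so they belong to $M$. Moreover, $M$ and $N$ have the same subsets of $\bbP$, so $\Val_M(\tau) = \Val_N(\tau)$. By Fact \ref{values} for $N$, this set is contained in an $E$-class (not necessarily $A$) which is disjoint from $N$, and hence from $M$. By Fact \ref{values} for $M$, $\tau$ is a nontrivial $E$-pinned name in $M$.
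\end{proof}

\begin{theorem}\label{converse}
$(\mathsf{ZF + AD})$ (Chan) Let $T$ be any set and $E$ be a $\analytic$ equivalence relation coded in $\HOD_T$. If $E$ is unpinned in $\HOD_T$, then some $\OD_T$ class of $E$ contains no $\OD_T$ real.
\end{theorem}

\begin{proof}
Apply Fact \ref{small witness} inside $\HOD_T$ to obtain $\bbP$ and $\tau$. Then $\bbP$ is countable in $V$. By Fact \ref{values}, the nonempty set $\Val_{\HOD_T}(\tau)$ is contained in an $E$-class disjoint from $\HOD_T$. This class is definable from $T$, $\bbP$, $\tau$, and the tree for $E$, so it is $\OD_T$.
\end{proof}

\begin{corollary}\label{main}
(Chan) Assume $\natmodel$. For every set of ordinals $T$ and every $\analytic$ equivalence relation $E$ coded in $\HOD_T$, the following are equivalent:

\noindent (1) Some $\OD_T$ class of $E$ contains no $\OD_T$ real.

\noindent (2) $E$ is unpinned in $\HOD_T$.
\end{corollary}

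\begin{proof}
A class as in (1) has an $\infty$-Borel code in $\HOD_T$ by Fact \ref{woodin}, so Theorem \ref{forward} gives (2). The other implication is Theorem \ref{converse}.
\end{proof}

Taking $T = \emptyset$ gives the statement for $\OD$ and $\HOD$.

\section{Uniformization of Relations with Class Sections}\label{uniformization}

Uniformization follows as in \cite{Chan}, by selecting the least definable member of each section.

\begin{theorem}\label{uniformize}
$(\mathsf{ZF + AD})$ Let $T$ be any set. Let $E$ be a $\analytic$ equivalence relation which is coded in $\HOD_T$ and is pinned in $\HOD_{T,x}$ for each real $x$. Suppose $R \subseteq \reals \times \reals$ has an $\infty$-Borel code in $\HOD_T$ and each section $R_x = \{y : R(x,y)\}$ is an $E$-class. Then some $\OD_T$ function $f : \reals \rightarrow \reals$ satisfies $f(x) \in R_x$ for all $x$.
\end{theorem}

\begin{proof}
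Let $(S,\varphi) \in \HOD_T$ be a code for $R$. Merging $S$ and $x$ into one set of ordinals gives a code for $R_x$ in $\HOD_{T,x}$. By Theorem \ref{forward} with the parameter $(T,x)$, the class $R_x$ has an $\OD_{T,x}$ member. Let $f(x)$ be the least one in the canonical wellordering of $\OD_{T,x}$.
\end{proof}

Under $\natmodel$, with $T$ a set of ordinals, Fact \ref{woodin} supplies the required code whenever $R$ is $\OD_T$.

\begin{corollary}\label{all relations}
$(\mathsf{ZF + AD^+})$ Suppose that the $\analytic$ equivalence relation $E$ is pinned in each inner model of $\mathsf{ZFC}$ in which it is coded. Then any $R \subseteq \reals \times \reals$ all of whose sections are $E$-classes has a uniformizing function.
\end{corollary}

\begin{proof}
Apply Theorem \ref{uniformize}, with $T$ the pair consisting of an $\infty$-Borel code for $R$ and the tree for $E$.
\end{proof}

\end{document}
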